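# Positive entropy and real-analytic non-integrability of the semiclassical Jaynes–Cummings models without the rotating-wave approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the semiclassical Jaynes–Cummings model of Belobrov, Zaslavsky and Tartakovsky, that is, the classical Dicke model, is chaotic for all non-zero values of the coupling and of the field frequency. On every Bloch sphere it has positive topological entropy for a set of energies of density one. Above an explicit coupling strength this holds for all large energies. For the model of Milonni, Ackerhalt and Galbraith we prove positive entropy at strong coupling. Consequently, for non-zero frequency, each model has an additional real-meromorphic first integral if and only if the coupling vanishes.

**Keywords:** Jaynes–Cummings models; Dicke model; Topological entropy; Splitting of separatrices; Non-integrability.

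## 1. Introduction

In the semiclassical description of two-level atoms in a cavity, a Bloch vector $S=(x,y,z)^T$ is coupled to one field oscillator $(E,B)$. Two forms of the equations are used when the counter-rotating terms are kept. The first, due to Belobrov, Zaslavsky and Tartakovsky [3], is

$$\dot x=-y,\quad \dot y=x+zE,\quad \dot z=-yE,\quad \dot E=B,\quad \dot B=\alpha x-\mu^2E. \tag{1.1}$$

The real parameters $\alpha$ and $\mu$ are the coupling and the field frequency. The system has the first integrals

$$F=x^2+y^2+z^2,\qquad H=\alpha z-\alpha xE+\tfrac12\mu^2E^2+\tfrac12B^2 .$$

The second form, due to Milonni, Ackerhalt and Galbraith [15], is

$$\dot x=-y,\quad \dot y=x+zE,\quad \dot z=-yE,\quad \dot E=B,\quad \dot B=\alpha(x+zE)-\mu^2E. \tag{1.2}$$

It preserves $F$ and, as found in [14],

$$H_{\rm M}=\tfrac12(B-\alpha y)^2+\tfrac12\mu^2E^2+\alpha\mu^2z .$$

Chaos in both systems has long been observed numerically and explained by approximate arguments, see [3, 5, 15] and the review [20]. We know of no proof of it.

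Maciejewski and Szumiński [14] computed the differential Galois group of the normal variational equation along the solution $S=0$, $E=\cos\mu t$. They concluded that for $\mu\ne0$ neither system has an additional meromorphic first integral. Their solution lies on $F=0$, so it gives no information about the physical sphere $F=1$.

Moreover, that variational equation does not contain $\alpha$. For $\alpha=0$ both systems have an additional *entire* first integral, as we show in Section 4 (compare [1]). The Galois argument must therefore be read as concerning integrals that remain meromorphic at infinity, such as rational ones. This is the usual restriction when the variational equation has irregular singular points [16].

Later, Llibre [12] stated a $C^1$ non-integrability result for the model, in the line of Poincaré's criterion on the multipliers of a periodic orbit [13]. That criterion excludes integrals whose gradients are independent along the chosen orbit. It is also met by non-degenerate periodic orbits of integrable systems, so it neither detects chaos nor excludes integrals that are independent almost everywhere.

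Our aim is to prove that the real dynamics is chaotic. For (1.1) we show that the high-energy return map is close to the standard map on a large complex domain. The underlying picture of phases and kicks is that of Landau–Zener–Stückelberg interference [18]. The passage to a complex limit map is Lazutkin's idea [9], developed in [6] and recently in [2]. We do not compute the splitting of separatrices. We show that a real saddle connection would pass to the limit map, and we exclude it there by adapting Ushiki's argument [19]. For (1.2) we construct a topological horseshoe in the spirit of [8].

A function is called *real-meromorphic* if it is locally a quotient of real-analytic functions, possibly complex-valued. This class contains the restrictions of all meromorphic functions on $\mathbb C^5$. Our results are the following.

**Theorem 1.1.** *Let $\alpha\mu\ne0$, $R>0$ and $0<\sigma<1$. There is $h_0$ such that system (1.1) has positive topological entropy on the level $\{F=R^2,\ H=h\}$ whenever*

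$$h\ge h_0\qquad\text{and}\qquad \Bigl|\cos\Bigl(\frac{\sqrt{2h}}{\mu^2}-\frac\pi4\Bigr)\Bigr|\ge\sigma .$$

*If $|\alpha|R>|\mu|^3$, the entropy is positive for all sufficiently large $h$.*

**Theorem 1.2.** *Let $\alpha\mu\neq0$. If $|\alpha|R$ is sufficiently large, depending on $\mu$, then for every $e\in[-2,-1]$ system (1.2) has positive topological entropy on the level $\{F=R^2,\ H_{\rm M}=\mu^2(|\alpha|R+e)\}$.*

**Theorem 1.3.** *Let $\mu\ne0$. Each of the systems (1.1) and (1.2) has a real-meromorphic first integral on $\mathbb R^5$, functionally independent of the two known ones, if and only if $\alpha=0$. For $\alpha\ne0$ and every $R>0$, the restriction of (1.1) to $\{F=R^2\}$ has no real-meromorphic first integral independent of $H$.*

Since $\sigma$ is arbitrary, the energies covered by Theorem 1.1 have density one in $(0,\infty)$. We leave open the remaining windows of large energies when $|\alpha|R\le|\mu|^3$. We also leave open system (1.2) on a single sphere outside the strong-coupling range.

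## 2. Proof of Theorem 1.1

The substitution $S\mapsto\pm RS$ replaces $\alpha$ by $\pm\alpha R$ in both systems and does not change the value of the energy. So we assume $R=1$, $\alpha>0$ and $\mu>0$.

For large $h$, the surface $\{E=0,\ B>0\}$ is a global cross section of the level $H=h$, and we identify it with the unit sphere. The return map $P$ is an orientation-preserving analytic diffeomorphism. It preserves area, because the flow preserves volume on $S^2\times\mathbb R^2$ and $\dot E=\partial H/\partial B$. It suffices to prove that $P$ has positive entropy.

Put

$$\varepsilon=(2h)^{-1/4},\quad \eta=\varepsilon\log\frac1\varepsilon,\quad c=\frac{\pi\alpha}{\mu^3},\quad \Theta=\frac{2\sqrt{2h}}{\mu^2},\quad \kappa=\frac12\int_0^\infty e^{-it^2/2}dt=\sqrt{\frac\pi8}\,e^{-i\pi/4}.$$

We use the variables $U=\varepsilon(y+iz)$ and $V=\varepsilon(y-iz)$, and write $m=|U|+|V|$. The complexified sphere is $UV=\varepsilon^2(1-x^2)$. Primes denote images under a map. Define $L_+:\mathbb C^3\to\mathbb C^3$ by

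$$x_1=x-\kappa U-\bar\kappa V,\quad U'=e^{-i(\Theta+cx_1)}U,\quad V'=e^{i(\Theta+cx_1)}V,\quad x'=x_1-\bar\kappa U'-\kappa V'. \tag{2.1}$$

Define $L_-$ by replacing $(\kappa,\Theta)$ with $(\bar\kappa,-\Theta)$, and let $L_\Theta=L_-\circ L_+$. This is a holomorphic automorphism of $\mathbb C^3$, and it restricts to an automorphism of the plane $V=0$.

**Lemma 2.1.** *Fix $0<x_0<1$. There is $m_0>0$ such that, for small $\varepsilon$, the map $P$ extends holomorphically to the part $|x|<x_0$, $m<m_0$ of the complexified sphere. On this set*

$$P=L_\Theta+O(\eta m).$$

*The statement also holds for $\alpha=0$.*

*Proof.* In this proof $m$ and $x_1$ refer to the initial point. The equation of the sphere gives $\varepsilon=O(m)$. The energy relation gives $B(0)=\varepsilon^{-2}+O(\varepsilon m)$. For $0\le t\le T=\pi/\mu$ set

$$\Phi(t)=\frac{1-\cos\mu t}{\mu^2\varepsilon^2},\qquad K(t)=\frac1{2\varepsilon}\int_{T/2}^te^{-i\Phi(t')}dt' .$$

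Integration by parts, and stationary phase at the endpoints, give

$$|K(t)|\le C\min\Bigl(1,\frac{\varepsilon}{\sin\mu t}\Bigr),\qquad K(0)=-\kappa+O(\varepsilon),\qquad K(T)=\bar\kappa e^{-i\Theta}+O(\varepsilon).$$

In particular, $\int_0^T|K|\,dt=O(\eta)$.

Write $E=\dot\Phi+\rho$, $\tilde U=e^{i\Phi}U$ and $\tilde V=e^{-i\Phi}V$. System (1.1) becomes

$$\dot x=-\dot K\tilde U-\dot{\bar K}\tilde V,\qquad \dot{\tilde U}=2\varepsilon^2\dot{\bar K}x-i\rho\tilde U,\qquad \dot{\tilde V}=2\varepsilon^2\dot Kx+i\rho\tilde V,$$

$$\rho(t)=\bigl(B(0)-\varepsilon^{-2}\bigr)\frac{\sin\mu t}{\mu}+\frac\alpha\mu\int_0^t\sin\mu(t-t')\,x(t')\,dt' .$$

As long as $|x|\le1$, the functions $\rho$ and $\dot\rho$ are bounded. Hence $\tilde U$, $\tilde V$ and their derivatives are $O(m)$. The derivative of $x+K\tilde U+\bar K\tilde V$ is $K\dot{\tilde U}+\bar K\dot{\tilde V}$, so

$$x+K\tilde U+\bar K\tilde V=x_1+O(\eta m). \tag{2.2}$$

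Thus $|x|\le x_0+O(m)<1$ if $m_0$ is small, and these estimates hold on all of $[0,T]$.

By (2.2), $\int_0^T|x-x_1|\,dt=O(\eta m)$. Therefore

$$\rho=\alpha x_1\frac{1-\cos\mu t}{\mu^2}+O(\eta m),\qquad \int_0^T\rho\,dt=cx_1+O(\eta m).$$

The function $Z=\tilde U-2\varepsilon^2\bar Kx$ satisfies $\dot Z=-i\rho Z+O(\varepsilon m)$, since $\dot x=O(m/\varepsilon)$. Hence $\tilde U(T)=e^{-icx_1}U(0)+O(\eta m)$, and similarly $\tilde V(T)=e^{icx_1}V(0)+O(\eta m)$. Together with (2.2) at $t=T$, this shows that the time-$T$ map is $L_++O(\eta m)$.

We have $E(T)=O(1)$ and $B(T)=-\varepsilon^{-2}+O(1)$. So $E$ has a unique zero, which is simple, in a complex disc $|t-T|\le C\varepsilon^2$. Moving to this zero changes $(x,U,V)$ by $O(\varepsilon m)$. For real data it is the first positive zero of $E$.

The second half-turn is treated in the same way, with $-\Phi$ in place of $\Phi$ and a slightly larger $x_0$. It gives $L_-+O(\eta m)$. Composing the two maps proves the lemma. ∎

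We now expand $P$ near a resonant circle $x=x_*$. We take $x_*=0$. If $c>\pi$, that is $\alpha>\mu^3$, we may also take $x_*=\pi/c$. By (2.1), $L_\Theta$ has the form

$$\begin{aligned}x'&=x-aU-\bar aV+O\bigl(m|x-x_*|+m^2\bigr),\\ U'&=Ue^{-2ic(x-x_*)}(1+O(m)),\qquad V'=Ve^{2ic(x-x_*)}(1+O(m)),\end{aligned} \tag{2.3}$$

where

$$a=2\kappa+2\bar\kappa e^{-i(\Theta+cx_*)},\qquad |a|=\sqrt{2\pi}\,\Bigl|\cos\Bigl(\frac{\Theta+cx_*}2-\frac\pi4\Bigr)\Bigr| .$$

From now on we assume $|a|\ge\sqrt{2\pi}\,\sigma$. For $x_*=0$ this is the hypothesis of the theorem. If $c>\pi$, then for every $h$ one of the two choices of $x_*$ satisfies it with $\sigma=1/\sqrt2$. Both assertions are therefore proved together. All constants below are independent of $h$.

Write $U=\varepsilon\sqrt{1-x^2}\,e^{i\phi}$ and $V=\varepsilon\sqrt{1-x^2}\,e^{-i\phi}$. Introduce

$$\psi=\phi+\arg a+\frac\pi2,\qquad X=-2c(x-x_*),\qquad \lambda^2=4c|a|\varepsilon\sqrt{1-x_*^2},\quad \lambda>0,$$

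$$p=\lambda\cos\frac\psi2,\qquad q=\lambda\sin\frac\psi2,\qquad s=\lambda\cosh\frac{\operatorname{Im}\psi}2,\qquad \omega=\cos\frac{\operatorname{Re}\psi}2 .$$

Then $|p|,|q|\le s$, $\operatorname{Re}p=s\omega$ and $\operatorname{Re}q=s\sin(\operatorname{Re}\psi/2)$. Also $m\asymp s^2$ and $\eta=O(\lambda^{3/2})$. We apply Lemma 2.1 and (2.3), computing $\phi'$ from the larger of $U$ and $V$. For small $s$ and $|X|<10s$ we obtain

$$P:\qquad \psi'=\psi+X+O(s^{3/2}),\qquad X'=X+2pq+O(s^{5/2}). \tag{2.4}$$

The remainders are holomorphic and $2\pi$-periodic in $\psi$.

Put $Y=X/\lambda$. In the variables $(\psi,Y)$, on a fixed complex neighbourhood of the real set $|Y|\le5$, (2.4) reads

$$P=\mathrm{id}+\lambda\bigl[(Y,\sin\psi)+O(\lambda^{1/2})\bigr]. \tag{2.5}$$

By Cauchy's estimates this also holds for first derivatives. So $P$ has a real hyperbolic fixed point within $O(\lambda^{1/2})$ of $\psi=Y=0$. Its multipliers are $1\pm\lambda+O(\lambda^{3/2})$, and its eigendirections have slopes $\pm1+O(\lambda^{1/2})$.

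We translate $\psi$ and $X$ so that this point becomes the origin, and define $p,q,s,\omega$ by the translated $\psi$. Estimates (2.4) and (2.5) remain valid, and the remainders now vanish at the points $(2\pi k,0)$.

We regard $\psi$ modulo $4\pi$. For $\delta>\lambda$ consider the compact set

$$N_\delta=\bigl\{(\psi,X):\ s\le\delta,\quad X=2q(1+r)\ \text{ with }\ |r|\le\tfrac1{10}\bigr\}.$$

It surrounds a piece of the complex pendulum separatrix $X=2q$. Its only points with $q=0$ are the fixed points $O_-=(0,0)$ and $O_+=(2\pi,0)$.

On $N_\delta$ the remainders in (2.4) are $O(s^{1/2}|q|)$ and $O(s^{3/2}|q|)$. When $\operatorname{dist}(\psi,2\pi\mathbb Z)\le1$, this follows from the derivative bounds in (2.5). Elsewhere it holds because $|q|\asymp s$. Using $q'=q\cos\frac{\psi'-\psi}2+p\sin\frac{\psi'-\psi}2$, we get

$$\begin{aligned}\psi'&=\psi+2q\bigl(1+r+O(s^{1/2})\bigr),\\ q'&=q\bigl(1+p(1+r)+O(s^{3/2})\bigr),\\ r'&=r\bigl(1-p(2+r)\bigr)+O(s^{3/2}).\end{aligned} \tag{2.6}$$

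Let $\delta\le\delta_0$, where $\delta_0$ is small and independent of $h$. Then (2.6) gives $|\omega'-\omega|\le2s\le\frac14$, together with

$$\begin{aligned}\omega\ge\tfrac12:&\qquad |q'|\ge(1+\tfrac s3)|q|, &&|r'|\le(1-\tfrac s2)|r|+Cs^{3/2};\\ |\omega|\le\tfrac34:&\qquad \omega'\le\omega-\tfrac s4, &&|r'|\le(1+3s)|r|+Cs^{3/2};\\ \omega\le-\tfrac12:&\qquad |q'|\le(1-\tfrac s3)|q|, &&|r'|\ge(1+\tfrac s2)|r|-Cs^{3/2}.\end{aligned} \tag{2.7}$$

**Lemma 2.2.** *If $\delta_0$ is small and $\lambda<\delta\le\delta_0$, then every bi-infinite orbit in $N_\delta\setminus\{O_\pm\}$ tends to $O_\pm$ as $k\to\pm\infty$, and satisfies $|r_k|\le1/20$ for all $k$.*

*Proof.* By (2.7), the conditions $\omega<\frac12$ and $\omega\le-\frac12$ are each preserved in forward time. The sum of $s_k$ over the indices with $|\omega_k|<\frac12$ is at most $5$. Since $s_k\ge\lambda$, there are finitely many such indices.

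Since $q_k$ is bounded, the orbit cannot stay in $\omega\ge\frac12$ as $k\to+\infty$, nor in $\omega\le-\frac12$ as $k\to-\infty$. So it consists of an infinite initial part in $\omega\ge\frac12$, a finite middle part, and an infinite final part in $\omega\le-\frac12$. At both ends $q_k\to0$, which proves the convergence.

Put $d_k=|r_k|-2C\delta^{1/2}$. On the initial part $d_{k+1}\le(1-s_k/2)d_k$, and on the final part $d_{k+1}\ge(1+s_k/2)d_k$. As $d_k$ is bounded, $d_k\le0$ on both parts and at the first point after the initial part. On the middle part, Gronwall's inequality gives $|r_k|\le7Ce^{15}\delta^{1/2}$. ∎

**Lemma 2.3.** *Suppose that $h$ is large and $P$ has zero topological entropy. Then for every $\delta\in(\lambda,\delta_0]$ there is a bi-infinite orbit in $N_\delta$ with $\max_ks_k=\delta$.*

*Proof.* We first show that the real separatrices coincide. At real points $s=\lambda$. The real unstable branch of $O_-$ with $\psi>0$ starts with $r=O(\lambda^{1/2})$. By (2.7) this bound persists as long as $\psi\le3\pi/2$.

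Let $\hat r$ be the slope $dY/d\psi$ of this branch minus $\cos(\psi/2)$. By (2.5),

$$\hat r'=\hat r\bigl(1-\lambda(2\omega+\hat r)\bigr)+O(\lambda^{3/2}).$$

Thus $\hat r$ obeys the same inequalities as $r$, and $\hat r=O(\lambda^{1/2})$. The branch is therefore an analytic graph $X=X^u(\psi)$ over $[0,3\pi/2]$, contained in $N_\delta$. The same argument for $P^{-1}$, in the variable $2\pi-\psi$, represents a stable branch of $O_+$ as a graph $X=X^s(\psi)$ over $[\pi/2,2\pi]$, also contained in $N_\delta$.

The points $O_\pm$ are the same point of the sphere. By the theorem of Burns and Weiss [4], a topological crossing of the stable and unstable manifolds of a hyperbolic fixed point of a surface diffeomorphism implies positive entropy. Hence the analytic function $X^u-X^s$ does not change sign.

Form a closed curve from the graph of $X^u$ over $[0,\pi]$, a vertical segment, and the graph of $X^s$ over $[\pi,2\pi]$. Since $P$ preserves area and orientation on the sphere, $\oint X\,d\psi$ is the same for this curve and for its image. Up to sign, the difference of the two integrals is the area enclosed by the two graphs, the segment and its image. This area vanishes, so $X^u\equiv X^s$ by analyticity.

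Now we pass to the complex domain. Let $\gamma(\zeta)$ be a linearizing parametrization of the local complex unstable manifold of $O_-$, so that $P\gamma(\zeta)=\gamma(\Lambda\zeta)$ with $\Lambda>1$. We choose it so that $\zeta>0$ gives the real branch above. Small complex local unstable and stable manifolds, of $O_-$ and $O_+$ respectively, lie in $N_\delta$, because their tangent directions have $r=O(\lambda^{1/2})$.

Each $\zeta\in\mathbb C^*$ determines the points $\gamma(\Lambda^k\zeta)\in N_\delta$ for $k\ll0$. Let $\Omega$ be the set of $\zeta$ for which all further iterates stay in $N_\delta$. It is closed in $\mathbb C^*$ and contains $(0,\infty)$. So its set $\Omega'\subset\Omega$ of accumulation points in $\mathbb C^*$ is closed and non-empty.

Suppose that no orbit has $\max s_k=\delta$, and take $\zeta_0\in\Omega'$. By Lemma 2.2, its orbit lies in the interior of $N_\delta$ and tends to $O_+$. Fix a large $k$. For $\zeta\in\Omega$ near $\zeta_0$, the $k$-th point of the orbit is close to $O_+$. By the last line of (2.7) all later points stay close to $O_+$, so the $k$-th point lies on the local stable manifold. By the identity theorem, the same is true for all $\zeta$ near $\zeta_0$.

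For such $\zeta$, the remote past lies on the local unstable manifold. The finitely many intermediate points lie in $N_\delta$ by continuity. Hence a neighbourhood of $\zeta_0$ lies in $\Omega$, and $\Omega'$ is open.

It follows that $\Omega=\mathbb C^*$. Then $\gamma$ extends to a non-constant entire map into $N_\delta$, along which $p$, $q$ and $X$ are bounded. This contradicts Liouville's theorem. ∎

Assume now that the theorem is false. Then the entropy vanishes along a sequence $h_n\to\infty$ with $|a|\ge\sqrt{2\pi}\,\sigma$. Passing to a subsequence, we may assume that $x_*$ is fixed and that $\Theta$ converges modulo $2\pi$. From now on $\Theta$ and $a\neq0$ denote the limits, and $L$ is the restriction of $L_\Theta$ to $V=0$.

Fix $\delta\in(0,\delta_0]$ and take the orbits of Lemma 2.3, indexed so that $s_0=\delta$. Since $\lambda\to0$, we have $|\operatorname{Im}\psi_0|\to\infty$. As $P$ is real, we may conjugate the orbits and assume $\operatorname{Im}\psi_0\to-\infty$. By (2.6), $\operatorname{Im}\psi_k\to-\infty$ for each fixed $k$.

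Along a diagonal subsequence all $(p_k,r_k)$ converge. Since $p\pm iq=\lambda e^{\pm i\psi/2}$, in the limit we have $q=-ip$, $s=|p|$, $V=0$ and

$$x=x_*+\frac icp(1+r),\qquad U=\frac{p^2}{ica}\sqrt{\frac{1-x^2}{1-x_*^2}} . \tag{2.8}$$

Formula (2.8) defines an injective chart for small $p\ne0$ and $|r|\le\frac15$. The limits $p_k$ are non-zero, because $\frac12\le|q'/q|\le2$. By Lemma 2.1 we obtain an orbit of $L$ with

$$0<|p_k|\le\delta_0,\qquad |r_k|\le\tfrac1{10}\qquad(k\in\mathbb Z), \tag{2.9}$$

and with $\max_k|p_k|=\delta$. Different values of $\delta$ give different orbits. So $L$ has uncountably many orbits satisfying (2.9), however small $\delta_0$ is.

**Lemma 2.4.** *For small $\delta_0$, the map $L$ has at most countably many orbits satisfying (2.9).*

*Proof.* Put $\tau=-1/p$. By (2.3) and (2.8), $L$ takes the form

$$\tau'=\tau+1+r+\frac{b_1(r)}\tau+O(\tau^{-2}),\qquad r'=r+\frac{r(2+r)}\tau+\frac{b_2(r)}{\tau^2}+O(\tau^{-3}), \tag{2.10}$$

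with $b_1$, $b_2$ and the remainders holomorphic in $(1/\tau,r)$. Let $\beta=b_2(0)/3$, and set

$$v=r+\frac\beta\tau,\qquad w=\tau-\bigl(b_1(0)-\beta\bigr)\log\tau .$$

For $\operatorname{Re}w$ large and $|v|\le\frac18$ these are coordinates, in which

$$w'=w+1+A_1,\qquad v'=\Bigl(1+\frac2w\Bigr)v+A_2,$$

$$A_1=O\bigl(|v|+|w|^{-2}\bigr),\qquad A_2=\frac{v^2}w+O\bigl(|v||w|^{-3/2}+|w|^{-3}\bigr).$$

We construct a stable curve. Let $W$ be large and $\operatorname{Re}t>W$. Consider the sequences $(w_k,v_k)_{k\ge0}$ in the ball

$$\sup_k\max\bigl(|t+k|^{1/4}|w_k-t-k|,\ |t+k|^{3/2}|v_k|\bigr)<1,$$

and the equations

$$w_k=t+k-\sum_{j\ge k}A_1(w_j,v_j),\qquad v_k=-\sum_{j\ge k}A_2(w_j,v_j)\prod_{l=k}^j\Bigl(1+\frac2{w_l}\Bigr)^{-1}. \tag{2.11}$$

The products have modulus at most $1$. So the two sums are $O(|t+k|^{-1/2})$ and $O(|t+k|^{-2})$. The right-hand side therefore maps the ball holomorphically into the concentric ball of radius $O(W^{-1/4})$. By Cauchy's estimates it is a contraction on the ball of radius $\frac12$. Hence (2.11) has a unique solution in the ball. This solution is an orbit of $L$ and depends holomorphically on $t$.

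Let $\gamma^s(t)\in\mathbb C^2$ be its initial point, in the variables $(x,U)$. Uniqueness gives $L\gamma^s(t)=\gamma^s(t+1)$. The map $\gamma^s$ is bounded on $\operatorname{Re}t>W$. It is injective, because $t=\lim(w_k-k)$. Since $L$ is an automorphism of $\mathbb C^2$, the formula $\gamma^s(t)=L^{-n}\gamma^s(t+n)$ extends it to an injective entire map.

Every orbit satisfying (2.9) lies on this curve. Indeed, $|\tau_{k+1}-\tau_k-1|\le\frac15$. So for large $k$ we have $|w_k|\asymp k$, $|\arg w_k|\le\pi/6$ and $|v_k|\le\frac18$. Therefore, for some $c_1>0$,

$$|v_{k+1}|\ge(1+c_1/k)|v_k|-Ck^{-3}.$$

As $v_k$ is bounded, this forces $|v_k|\le C\sum_{j\ge k}j^{-3}=O(k^{-2})$. Then $w_k=t+k+O(1/k)$ for some $t$. A tail of the orbit thus lies in the corresponding ball and solves (2.11).

The map $L^{-1}$ has the form (2.10) in the variables $(-\tau,r)$. So there is also an injective entire curve $\gamma^u$ with $L\gamma^u(t)=\gamma^u(t+1)$. It is bounded on a left half-plane and contains every orbit satisfying (2.9). Applying powers of the entire map $L$, we see that $\gamma^u$ is bounded on every left half-plane.

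The last step follows Ushiki's idea [19]. Suppose that there are uncountably many orbits. Then the analytic set

$$\{(t,t')\in\mathbb C^2:\ \gamma^u(t)=\gamma^s(t')\}$$

is uncountable, so it contains a closed irreducible curve. Both coordinate projections are injective on this curve. Hence it is the graph of an injective holomorphic function $g$ on a domain $D\subset\mathbb C$.

The graph is closed, so $g\to\infty$ at every finite boundary point of $D$. Near such a point, extend $1/g$ by zero outside $D$. The result is continuous, and holomorphic where it is non-zero. By Radó's theorem it is holomorphic. Thus the boundary points are isolated poles, and $g$ is meromorphic on $\mathbb C$. Being injective, $g$ is a Möbius map.

A finite pole of $g$ would make $\gamma^s$ bounded near infinity, which is impossible. So $g$ is affine. The functional equations give $g(t+1)=g(t)+1$, so $g$ is a translation. Then $\gamma^u=\gamma^s\circ g$ is bounded on a right half-plane as well as on every left half-plane. It is therefore constant, contrary to its injectivity. ∎

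Lemma 2.4 contradicts the uncountability established before it. This proves Theorem 1.1.

## 3. Proof of Theorem 1.2

The notation of Section 2 is not used here. Again we take $R=1$ and $\alpha>0$. Put $\nu=1/\alpha$ and

$$x=\sqrt\nu\,\xi,\quad E=\frac u{\sqrt\nu},\quad B-\alpha y=\mu^2q,\quad (y,z)=\rho(\sin\theta,\cos\theta),\quad \rho=\sqrt{1-\nu\xi^2}.$$

In the time $t/\sqrt\nu$, system (1.2) becomes

$$\dot\theta=u+\frac{\nu\xi\cos\theta}\rho,\qquad \dot u=\rho\sin\theta+\nu\mu^2q,\qquad \dot\xi=-\rho\sin\theta,\qquad \dot q=-u .$$

The quantities $J=\xi+u$ and $\Pi=q+\theta$ are slow:

$$\dot J=\nu\mu^2q,\qquad \dot\Pi=\nu\xi\cos\theta/\rho .$$

The energy relation is $\frac12u^2+\rho\cos\theta+\frac12\nu\mu^2q^2=1+\nu e$. For bounded $\xi$ it reads

$$u^2=4\sin^2\frac\theta2+2\nu g,\qquad g=e+\tfrac12\xi^2\cos\theta-\tfrac12\mu^2q^2+O(\nu). \tag{3.1}$$

All estimates are for $\nu\to0$, uniformly in $e\in[-2,-1]$.

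Near $\theta\in2\pi\mathbb Z$, let $\vartheta$ be the representative of $\theta$ close to $0$. Put $v_\pm=u\pm\vartheta$ and $Q=q+\vartheta$. With $d=\nu^{2/3}$ and $\ell=\nu^{2/5}$, define a block in the energy level and two disjoint pieces of one of its faces:

$$\mathcal B=\{|v_+|\le d,\ |v_-|\le\ell,\ |Q|\le3\pi,\ \xi>0\},$$

$$\mathcal F_n=\mathcal B\cap\{v_-=\ell,\ |Q+n\pi|\le\tfrac32\},\qquad n=1,2 .$$

In $\mathcal B$ we have $u^2-4\sin^2(\theta/2)=v_+v_-+O(\ell^4)=o(\nu)$. So $\xi$ is bounded, $g=o(1)$, and $\xi^2=\mu^2q^2-2e+o(1)\ge1$. Moreover,

$$\dot v_+=v_++O(\nu),\qquad \dot v_-=-v_-+O(\nu),\qquad 0<\dot Q\asymp\nu . \tag{3.2}$$

Hence every orbit leaves $\mathcal B$ within time $O(1/\nu)$. It leaves transversally, through one of the faces $v_+=\pm d$ or $Q=3\pi$. The exit point depends continuously on the initial point.

We call a path in $\mathcal F_1$ or $\mathcal F_2$ *crossing* if it joins $v_+=-d$ to $v_+=d$.

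**Lemma 3.1.** *For small $\nu$ and each $n\in\{1,2\}$, every crossing path has a subpath which the flow carries to a crossing path in $\mathcal F_n$.*

*Proof.* The exit points of a crossing path form a path from the face $v_+=-d$ to the face $v_+=d$. It must meet the face $Q=3\pi$, and its endpoint on $v_+=d$ has $Q<0$. So it has a subpath in the face $v_+=d$ along which $Q$ runs through $[n\pi-1,n\pi+1]$, from one end to the other.

Take a point of this subpath, with $Q=Q_0$. Its orbit has spent a time of order $1/\nu$ in $\mathcal B$. By (3.2) we have $v_-=O(\nu)$, so both $u$ and $\vartheta$ equal $d/2+O(\nu)$. We lift $\theta$ so that $\theta=\vartheta$ at this point, and follow the orbit.

As long as $u\ge d/3$ and $\theta\le2\pi n$, we have $\dot\theta\ge d/4$. So the elapsed time is $O(1/d)$, and $J$ and $\Pi$ change by $O(\nu/d)=o(1)$. In particular $\xi$ and $q$ stay bounded. We insert $\xi=J-u$ and $q=\Pi-\theta$ in (3.1), and use $g=o(1)$ at the exit point. For $j=1,2$ this gives

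$$g=2\pi j\mu^2(Q_0-j\pi)+O(|\theta-2\pi j|)+o(1). \tag{3.3}$$

The inequality $u\ge d/3$ persists up to $\theta=2\pi n-\ell/3$, for the following reasons.

- For $d/3\le\theta\le\pi/2$ we have $\dot u>0$.
- Away from $2\pi\mathbb Z$, (3.1) bounds $u$ below by a positive constant.
- If $n=2$, then near $\theta=2\pi$ formula (3.3) bounds $g$ below by a positive constant. So $u\ge\mathrm{const}\cdot\sqrt\nu\gg d$ there, and the orbit misses $\mathcal B$.
- On the final approach, $u=2|\sin(\theta/2)|(1+o(1))$, because $\nu=o(\ell^2)$.

On the final approach the orbit therefore meets $v_-=\ell$ once and transversally, with $u\sim-\vartheta\sim\ell/2$. At that point $\xi>0$ and $Q=Q_0-2\pi n+o(1)$. By (3.1) and (3.3),

$$v_+=\frac{2\nu g+O(\ell^4)}{\ell}=4\pi n\mu^2\nu^{3/5}\bigl(Q_0-n\pi+o(1)\bigr).$$

Since $\nu^{3/5}\gg d$, the two ends of the subpath arrive with $v_+<-d$ and $v_+>d$. So its image contains a crossing path in $\mathcal F_n$. ∎

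Let $\mathcal D\subset\mathcal F_1\cup\mathcal F_2$ be the set of points which, for $n=1$ or $n=2$, leave $\mathcal B$ through $v_+=d$ with $|Q-n\pi|\le1$ and then arrive in $\mathcal F_n$ as above. This set is compact. The first return map is continuous on it, and the return time is bounded and bounded away from zero.

Applying Lemma 3.1 repeatedly gives nested subpaths. Hence every sequence in $\{1,2\}^{\mathbb N}$ is the itinerary of a point whose iterates all lie in $\mathcal D$. On the compact set of such points, the return map has the full shift on two symbols as a factor. Its entropy is at least $\log2$. By the variational principle and Abramov's formula, the flow has positive entropy. This proves Theorem 1.2.

## 4. Proof of Theorem 1.3

Let $\alpha\ne0$. The levels in Theorems 1.1 and 1.2 are diffeomorphic to $S^2\times S^1$ and $S^3$ respectively, and they contain no equilibria. A smooth flow without equilibria on a closed three-manifold with positive topological entropy has a hyperbolic horseshoe. This is Katok's theorem [7], see [10, 11] for flows. We now use the classical argument of Moser [17].

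Let $\Gamma$ be a transitive horseshoe in an analytic cross section of such a level. Locally, $\Gamma$ is a product of Cantor sets along analytic stable and unstable curves. An analytic function vanishing on a relatively open part of $\Gamma$ vanishes on the unstable curves through it. These curves accumulate on one another, so the function vanishes identically nearby.

Let $G$ be a real-meromorphic first integral on the level. Applying the last observation to a local denominator of $G$, we find an open set which meets $\Gamma$ and on which $G$ is analytic. A dense orbit of $\Gamma$ shows that $G$ is constant on the part of $\Gamma$ in this set. So $G$ is constant on an open subset of the level, and hence on the whole level.

Now let $G$ be a real-meromorphic first integral of (1.1) on $\{F=R^2\}$. By Fubini's theorem, it restricts to a real-meromorphic function on almost every energy level. By Theorem 1.1, $dG\wedge dH$ vanishes on a set of positive measure, and therefore identically. This proves the last assertion of the theorem. Applying it for almost every $R$ gives the statement for (1.1) on $\mathbb R^5$.

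For (1.2), the levels in Theorem 1.2 fill a subset of $\mathbb R^5$ with non-empty interior. The same argument gives $dG\wedge dF\wedge dH_{\rm M}\equiv0$.

Finally, let $\alpha=0$. The two systems then coincide, and $S$ obeys a linear equation with skew-symmetric coefficients of period $2\pi/|\mu|$. Let $\Psi(t)$ be its fundamental matrix, with $\Psi(0)=I$, for the field with initial value $(E,B)$. The monodromy matrix $M(E,B)=\Psi(2\pi/|\mu|)$ is an entire function of $(E,B)$. Along a solution,

$$S(t)=\Psi(t)S(0),\qquad M(E(t),B(t))=\Psi(t)M(E,B)\Psi(t)^{-1},\qquad \Psi^T\Psi=I .$$

Hence $G=S^TM(E,B)S$ is an entire first integral.

By Lemma 2.1 with $c=0$, the return map changes $x$ by $-aU-\bar aV+O(\eta m)$, where $a=2\kappa+2\bar\kappa e^{-i\Theta}$. So $M(0,B)$ is a non-trivial rotation for suitable large $B$. For such $B$, the function $G$ is not constant on the sphere $|S|=1$, whereas $F$ and $H$ are. Thus $G$ is functionally independent of $F$ and $H$. This completes the proof.
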